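\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\isdef}{\triangleq}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sign}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\normNS}[1]{\norm{#1}_{\mathsf{NS}}}

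\title{Shift-invariant Gibbsian representations:\\ the sharp form of Kozlov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kozlov, positive continuous specifications come from norm-summable interactions. Barbieri, G\'omez, Marcus, Meyerovitch and Taati proved, by a non-constructive argument on $\{0,1\}^{\ZZ}$, that this fails in the shift-invariant setting. We determine exactly how much continuity is needed. On a non-trivial full shift over $\ZZ^d$, all shift-invariant positive specifications with modulus of continuity $\omega$ have shift-invariant norm-summable interactions if and only if $\sum_n n^{d-1}\omega(n)<\infty$. The same holds for single-site fillable and for contractible shifts of finite type, and necessity holds for every shift of finite type with positive entropy. The threshold follows from matching upper and lower bounds, for every $\omega$, on the many-body tail of the interaction. We also give explicit ferromagnetic counterexamples, obtain counterexamples over every countably infinite group, and characterize the individual specifications on a full $\ZZ^d$-shift that have a shift-invariant norm-summable interaction.

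\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet. A Gibbs random field with configurations in a shift space $\Omega\subseteq\Sigma^{\ZZ^d}$ has two standard descriptions. One is its \emph{specification} $K=(K_D)$, which prescribes the distribution in each finite region $D$ given the configuration outside. When $K$ is positive, it amounts to the energy differences
\begin{equation}\label{eq:spec}
\psi(x,y)\isdef-\log\frac{K_D(y,[y_D])}{K_D(x,[x_D])}
\end{equation}
between configurations $x,y$ that agree outside $D$. The other is an \emph{interaction} $\Phi=(\Phi_A)$, where $\Phi_A$ is a function of the symbols in the finite set $A$. The interaction \emph{generates} $K$ if $\psi(x,y)=\sum_A[\Phi_A(y)-\Phi_A(x)]$. It is \emph{norm-summable} if $\sum_{A\ni i}\norm{\Phi_A}<\infty$ at each site $i$, where $\norm{\cdot}$ is the uniform norm.

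The passage from the first description to the second goes back to Sullivan~\cite{Sul73} and Kozlov~\cite{Koz74}. For a positive continuous specification on a full shift, Kozlov built a norm-summable interaction, but his construction breaks translation symmetry. He could keep the symmetry under a decay assumption on the modulus of continuity~\cite[Theorem~3]{Koz74}. Sullivan kept it in all cases, with an interaction that is only variation-summable. Barbieri, G\'omez, Marcus, Meyerovitch and Taati~\cite[Theorem~1.1]{BGMMT} showed that some compromise is unavoidable: on $\{0,1\}^\ZZ$, not every shift-invariant positive continuous specification is generated by a shift-invariant norm-summable interaction. Their proof uses the open mapping theorem, and it exhibits neither the specification nor its modulus of continuity.

Our main result locates the boundary between these positive and negative results. A \emph{modulus} is a non-increasing function $\omega\colon\{0,1,2,\dots\}\to[0,\infty)$ that tends to zero. We say that $K$ (or $\psi$) \emph{has modulus $\omega$} if
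\begin{equation}\label{eq:modulus}
\abs{\psi(x,y)-\psi(x',y')}\le\abs{D}\,\omega(n)
\end{equation}
whenever each of the two pairs agrees outside the finite set $D$, and $x=x'$ and $y=y'$ on $D+[-n,n]^d$. In the shift-invariant case on a full shift it suffices to test $D=\{0\}$, so this is the usual modulus of continuity of the single-site log-odds.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\Sigma^{\ZZ^d}$ be a shift of finite type with more than one configuration which is single-site fillable or contractible, and let $\omega$ be a modulus. Every shift-invariant positive specification on $\Omega$ with modulus $\omega$ is generated by a shift-invariant norm-summable interaction if and only if
\begin{equation}\label{eq:threshold}
\sum_{n\ge1}n^{d-1}\omega(n)<\infty\;.
\end{equation}
The ``only if'' part holds on every shift of finite type with positive entropy.
\end{theorem}

The hypotheses are recalled in Section~\ref{sec:prelim}. They cover full shifts, the hard-core shift, $q$-colorings with $q\ge2d+1$, and mixing one-dimensional shifts of finite type. Thus on $\{0,1\}^\ZZ$ there is a counterexample with modulus of order $1/(n\log n)$, and none with modulus of order $1/(n\log^{1+\varepsilon}n)$. On a full shift, sufficiency is classical and should be credited to Kozlov; the main point is necessity. Sufficiency does need a hypothesis on $\Omega$, as the $3$-coloring example in~\cite[Section~3.1]{BGMMT} shows.

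Theorem~\ref{thm:main} follows from a finer estimate. Define the \emph{many-body tail} of a shift-invariant interaction by
\begin{equation}\label{eq:tail}
\tau_\Phi(k)\isdef\sum_{A\ni0,\ \abs{A}\ge k}\frac{\norm{\Phi_A}}{\abs{A}}\;,
\qquad\text{so that}\qquad
\normNS{\Phi}\isdef\sum_{A\ni0}\norm{\Phi_A}=\sum_{k\ge1}\tau_\Phi(k)\;.
\end{equation}
Let $\omega$ be any modulus. We show that one can always achieve $\tau_\Phi(Cn^d)\le C\omega(n)$ with a shift-invariant variation-summable interaction (Theorem~\ref{thm:upper}). We also construct a single specification with modulus $\omega$ for which every such interaction has $\tau_\Phi(n^d)\ge\omega(Cn)/C$ for all $n$ (Theorem~\ref{thm:lower}). Here $C$ depends only on $\Omega$. As a by-product, the upper bound removes the pivot hypothesis from the version of Sullivan's theorem in~\cite[Theorem~1.3]{BGMMT}.

The lower bound builds on the central idea of~\cite{BGMMT}: configurations with nearly the same low-order statistics can be far apart in Hamming distance. We replace the two random words used there by stationary fields made from error-correcting codes. These match the statistics exactly, up to an order proportional to the volume, and they can be used at all scales simultaneously. The upper bound refines Sullivan's averaging argument, as presented in~\cite[Section~5]{BGMMT}, by an inclusion--exclusion of the kind used in Kikuchi's cluster variation method~\cite{Kik51}.

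If no modulus is prescribed, the geometry of the lattice plays no role. The topological Markov property (TMP) in the next statement is no restriction, since it is equivalent to the existence of a positive continuous specification~\cite[Section~2.2]{BGMMT}.

\begin{theorem}\label{thm:groups}
Let $G$ be a countably infinite group, and let $\Omega\subseteq\Sigma^G$ be a shift space with the TMP and a fully supported invariant probability measure. Every shift-invariant positive continuous specification on $\Omega$ is generated by a shift-invariant norm-summable interaction if and only if no two distinct configurations of $\Omega$ agree outside a finite set.
\end{theorem}

On such spaces, therefore, the shift-invariant form of Kozlov's theorem holds only when it is vacuous. The method also gives explicit examples. On $\{-1,1\}^\ZZ$, consider the ferromagnet with formal Hamiltonian
\begin{equation}\label{eq:example}
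-\sum_{I\text{ a finite interval}}\abs{I}^{-\alpha}\,\abs[\Big]{\sum_{i\in I}x_i}\;,\qquad\alpha>2\;.
\end{equation}
Its specification is positive and continuous, and it has a shift-invariant norm-summable interaction if and only if $\alpha>5/2$ (Proposition~\ref{prop:explicit}).

Our last result concerns individual specifications. For invariant probability measures $\mu,\nu$, write $\mathcal E_\psi(\mu)$ for the mean energy per site (see Section~\ref{sec:criterion}), and let
\[
\rho(\mu,\nu)\isdef\sup_{A}\frac{\norm{\mu_A-\nu_A}_1}{\abs{A}}\;,
\]
where $A$ ranges over non-empty finite sets and $\mu_A$ is the marginal on $\Sigma^A$.

\begin{theorem}\label{thm:criterion}
Let $K$ be a shift-invariant positive continuous specification on $\Sigma^{\ZZ^d}$, let $\psi$ be given by~\eqref{eq:spec}, and let $C\ge0$. The following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $K$ is generated by a shift-invariant interaction with $\normNS{\Phi}\le C$.
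\item $K$ is generated by an interaction with $\sum_{A\ni i}\norm{\Phi_A}\le C$ for every site $i$.
\item $\abs{\mathcal E_\psi(\mu)-\mathcal E_\psi(\nu)}\le C\rho(\mu,\nu)$ for all invariant probability measures $\mu,\nu$.
\end{enumerate}
\end{theorem}

The metric $\rho$ is the analogue for measures of the dual norm computed in~\cite[Section~3.3]{BGMMT}. In this sense the obstruction found there is the only one.

Section~\ref{sec:prelim} sets up the language of cocycles and a construction used in all the counterexamples. Theorem~\ref{thm:groups} is proved in Section~\ref{sec:groups}, Theorem~\ref{thm:main} in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}. Two routine facts are proved in the appendix. We do not determine the sharp modulus for groups other than $\ZZ^d$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of configurations}

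Let $G$ be a countably infinite group with identity $e$, and put $(\sigma^gx)_h\isdef x_{gh}$ for $x\in\Sigma^G$. A \emph{shift space} is a non-empty closed invariant set $\Omega\subseteq\Sigma^G$. We write $D\Subset G$ for finite subsets, $\T_D$ for the set of pairs in $\Omega\times\Omega$ that agree outside $D$, and $\T\isdef\bigcup_{D\Subset G}\T_D$. A pattern $p\in\Sigma^B$ \emph{occurs} in $x$ at $g$ if $(\sigma^gx)_B=p$, and $[p]$ is the set of configurations in which it occurs at $e$. A function is \emph{local} with \emph{base} $A\Subset G$ if it depends only on $x_A$. The space has the \emph{TMP} if each $D\Subset G$ lies in some $B\Subset G$ such that, whenever $x,y\in\Omega$ agree on $B\setminus D$, the configuration equal to $y$ on $D$ and to $x$ elsewhere is in $\Omega$. A \emph{shift of finite type} (SFT) is defined by finitely many forbidden patterns; it always has the TMP.

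For $G=\ZZ^d$ we use the boxes $F_n\isdef\{-n,\dots,n\}^d$ and $Q_n\isdef\{0,\dots,n-1\}^d$. An SFT is \emph{single-site fillable}~\cite{BGMMT} if, for some finite defining set of forbidden patterns, every finite pattern avoiding them extends to any one further site while still avoiding them. A shift space is \emph{contractible}~\cite{PS24} if there is a continuous shift-commuting map $\pi\colon\{0,1\}^{\ZZ^d}\times\Omega\times\Omega\to\Omega$ with $\pi(\bar0,x,y)=x$ and $\pi(\bar1,x,y)=y$, where $\bar0,\bar1$ are the constant configurations. Poirier and Salo~\cite{PS24} prove that contractible $\ZZ^d$-shifts are strongly irreducible and contain points with finite orbit, and that mixing $\ZZ$-SFTs are contractible.

\subsection{Cocycles and specifications}

In this paper a \emph{cocycle} is a shift-invariant function $\psi\colon\T\to\RR$ which is continuous on each compact set $\T_D$ and satisfies $\psi(x,y)+\psi(y,z)=\psi(x,z)$. If $\Omega$ has the TMP, then~\eqref{eq:spec} is a bijection between cocycles and shift-invariant positive continuous specifications~\cite[Section~2.2]{BGMMT}. We work with cocycles from now on.

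For $G=\ZZ^d$, let $\omega_\psi(n)\in[0,\infty]$ be the least value of $\omega(n)$ for which~\eqref{eq:modulus} holds for all $D$. It is non-increasing in $n$ and subadditive in $\psi$.

\subsection{Interactions}

Interactions are indexed by the non-empty sets $A\Subset G$, and $\Phi$ is \emph{shift-invariant} if $\Phi_{gA}=\Phi_A\circ\sigma^g$. Put $\Var_D(f)\isdef\sup_{(x,y)\in\T_D}\abs{f(y)-f(x)}$. We call $\Phi$ \emph{variation-summable} if $\sum_A\Var_D(\Phi_A)<\infty$ for every $D\Subset G$; norm-summable interactions have this property. A shift-invariant variation-summable interaction generates the cocycle
\[
\psi_\Phi(x,y)\isdef\sum_A[\Phi_A(y)-\Phi_A(x)]\;.
\]
We use the notation~\eqref{eq:tail} on every group, with $e$ in place of $0$. A cocycle is \emph{representable} if it equals $\psi_\Phi$ for a shift-invariant $\Phi$ with $\normNS{\Phi}<\infty$.

A local function $f$ with a chosen base $W\ne\varnothing$ gives the shift-invariant interaction $\Phi^f_A\isdef\sum_{g:\,gW=A}f\circ\sigma^g$. It is supported on sets of size $\abs{W}$ and generates
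\[
\psi_f(x,y)\isdef\sum_{g\in G}[f(\sigma^gy)-f(\sigma^gx)]\;.
\]
Exactly $\abs{W}$ elements $g$ satisfy $e\in gW$. Hence, for every invariant probability measure $\mu$,
\begin{equation}\label{eq:local}
\tau_{\Phi^f}(1)\le\norm{f}\;,\qquad\normNS{\Phi^f}\le\abs{W}\norm{f}\;,\qquad\sum_{A\ni e}\frac{\mu(\Phi^f_A)}{\abs{A}}=\mu(f)\;.
\end{equation}
If $G=\ZZ^d$ and $W=Q_n$, then $\omega_{\psi_f}(n)=0$.

Let $V_D(f)\isdef\sum_g\Var_D(f\circ\sigma^g)$. We call a sequence $(f_j)$ of local functions \emph{summable} if $\sum_j\norm{f_j}<\infty$ and $\sum_jV_D(f_j)<\infty$ for every $D\Subset G$. In that case $\sum_j\Phi^{f_j}$ is variation-summable and generates $\sum_j\psi_{f_j}$. For a local function defined on all of $\Sigma^G$, let $\Lip(f)\isdef\sum_{i\in G}\Var_{\{i\}}(f)$, with the variations computed in $\Sigma^G$. Changing one site at a time gives $V_D(f)\le\abs{D}\Lip(f)$.

\subsection{Random switching}\label{sec:switch}

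On a constrained space, two interactions with the same cocycle need not have the same mean energy differences. We therefore compare only measures that are related by local moves.

\begin{definition}[Switch]
A \emph{switch} in $\Omega$ consists of an invariant probability measure $\lambda$ on $\Omega$ and distinct patterns $p^+,p^-$ with a common finite shape $B$, such that $\lambda([p^+])>0$ and replacing an occurrence of $p^+$ by $p^-$ in a configuration of $\Omega$ always gives a configuration of $\Omega$.
\end{definition}

\begin{lemma}[Existence of switches]\label{lem:switch}
The space $\Omega$ has a switch in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Omega$ has the TMP, and there is $(x,y)\in\T$ with $x\ne y$ and $x$ in the support of an invariant probability measure.
\item $\Omega$ is a $\ZZ^d$-SFT with positive entropy. This includes single-site fillable and contractible SFTs with more than one configuration.
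\end{enumerate}
\end{lemma}

See the appendix for the proof. Fix a switch. Let $Y$ have law $\lambda$, and let $(U_g)_{g\in G}$ be i.i.d.\ uniform on $[0,1]$ and independent of $Y$. Let $S$ be the set of $s\in G$ such that $p^+$ occurs in $Y$ at $s$, and $U_s>U_g$ for every $g\ne s$ with $gB\cap sB\ne\varnothing$. The sets $sB$ with $s\in S$ are pairwise disjoint, and
\[
\gamma\isdef\PP(e\in S)>0\;.
\]
For $\xi\in\{-1,1\}^G$, let $X(\xi)$ be obtained from $Y$ by writing $p^-$ at every $s\in S$ with $\xi_s=-1$. As $\Omega$ is closed, $X(\xi)\in\Omega$. By disjointness,
\begin{equation}\label{eq:locality}
\text{given $(Y,U)$, the pattern $X(\xi)_A$ depends on at most $\abs{A}$ coordinates of $\xi$, all in $S$.}
\end{equation}
A \emph{sign field} is a stationary random element $\xi$ of $\{-1,1\}^G$ independent of $(Y,U)$. The law $\mu_\xi$ of $X(\xi)$ is then an invariant measure on $\Omega$.

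Let $\xi,\xi'$ be sign fields and $(U'_g)$ a second i.i.d.\ uniform family, with $Y,U,U',\xi,\xi'$ independent. Let $X^{<s}\isdef X(\zeta)$, where $\zeta_g=\xi'_g$ if $U'_g<U'_s$ and $\zeta_g=\xi_g$ otherwise. Define $X^{\le s}$ in the same way with $\le$ in place of $<$.

\begin{lemma}[Mean energy differences depend only on the cocycle]\label{lem:energy}
Every shift-invariant variation-summable interaction $\Phi$ satisfies
\begin{equation}\label{eq:energy}
\EE\,\psi_\Phi(X^{<e},X^{\le e})=\sum_{A\ni e}\frac{\mu_{\xi'}(\Phi_A)-\mu_\xi(\Phi_A)}{\abs{A}}\;,
\end{equation}
and the series converges absolutely. In particular, if $(f_j)$ is summable and $\sum_j\psi_{f_j}=\psi_\Phi$, then
\begin{equation}\label{eq:compare}
\sum_j[\mu_{\xi'}(f_j)-\mu_\xi(f_j)]=\sum_{A\ni e}\frac{\mu_{\xi'}(\Phi_A)-\mu_\xi(\Phi_A)}{\abs{A}}\;.
\end{equation}
\end{lemma}

\begin{proof}
This is a mass transport argument. Put $c(A,s)\isdef\EE[\Phi_A(X^{\le s})-\Phi_A(X^{<s})]$. By stationarity, $c(gA,gs)=c(A,s)$. Since $(X^{<e},X^{\le e})\in\T_B$, the left side of~\eqref{eq:energy} equals the absolutely convergent sum $\sum_Ac(A,e)$. The substitution $(A,a)\mapsto(a^{-1}A,a^{-1})$ gives
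\[
\sum_Ac(A,e)=\sum_A\sum_{a\in A}\frac{c(A,e)}{\abs{A}}=\sum_{A\ni e}\frac1{\abs{A}}\sum_{s\in G}c(A,s)\;.
\]
Only the finitely many $s\in AB^{-1}$ contribute to the inner sum. Arranged inside the expectation by increasing $U'_s$, they telescope to $\mu_{\xi'}(\Phi_A)-\mu_\xi(\Phi_A)$. For~\eqref{eq:compare}, apply~\eqref{eq:energy} to both $\Phi$ and $\sum_j\Phi^{f_j}$, and use~\eqref{eq:local}.
\end{proof}

For $t\in[-1,1]$, we write $\mu_t$ for $\mu_\xi$ when the signs $\xi_g$ are i.i.d.\ with mean $t$.

\section{Counterexamples exist over every infinite group}\label{sec:groups}

The obstruction in this section is that norm-summability controls two derivatives of the mean energy along the curve $(\mu_t)$. Put $\Theta_t(f)\isdef\mu_t(f)+\mu_{-t}(f)-2\mu_0(f)$.

\begin{lemma}[Second differences]\label{lem:second}
Let $0<t\le1/2$. If $f$ has base $A$, then $\abs{\Theta_t(f)}\le2\abs{A}\norm{f}\,t^2$. If $(f_j)$ is summable and $\sum_j\psi_{f_j}$ is representable, then $\sum_j\Theta_t(f_j)=O(t^2)$.
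\end{lemma}

\begin{proof}
Condition on $(Y,U)$. By~\eqref{eq:locality}, $f(X(\xi))$ is a function of $k\le\abs{A}$ signs, whose distribution under the parameter $t$ is $P_t(\xi)=\prod_{i=1}^k(1+t\xi_i)/2$. We have $\partial_t^2P_t=P_t\sum_{i\ne j}z_iz_j$ with $z_i\isdef\xi_i/(1+t\xi_i)$. Under $P_t$ the $z_i$ are independent, with mean $0$ and variance $1/(1-t^2)$. By Cauchy--Schwarz,
\[
\norm{\partial_t^2P_t}_1\le\frac{\sqrt{2k(k-1)}}{1-t^2}\le2k\qquad\text{for }\abs{t}\le1/2\;.
\]
This proves the first assertion. By~\eqref{eq:compare}, it implies $\abs{\sum_j\Theta_t(f_j)}\le2\normNS{\Phi}\,t^2$ for any shift-invariant norm-summable $\Phi$ that generates $\sum_j\psi_{f_j}$.
\end{proof}

\subsection{An explicit family of ferromagnets}

On $\Omega=\{-1,1\}^G$, let $m_A(x)\isdef\abs{A}^{-1}\sum_{i\in A}x_i$. Take non-empty sets $W_j\Subset G$ and numbers $a_j\ge0$ with $\sum_ja_j<\infty$. Since $\Lip(\abs{m_A})\le2$, the functions $f_j\isdef-a_j\abs{m_{W_j}}$ form a summable sequence. The model~\eqref{eq:example} is the case $G=\ZZ$, $W_j=Q_j$, $a_j=j^{1-\alpha}$.

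\begin{proposition}[Explicit counterexamples]\label{prop:explicit}
The cocycle $\sum_j\psi_{f_j}$ is representable if and only if $\sum_ja_j\abs{W_j}^{1/2}<\infty$.
\end{proposition}

\begin{proof}
Use the switch with $B=\{e\}$, $p^\pm=\pm1$ and $\lambda$ the point mass at the all-plus configuration, so that $X(\xi)=\xi$. For $N=\abs{W}\ge2$, the polynomial $b(t)\isdef\mu_t(\abs{m_W})$ satisfies
\[
b''(t)=\frac{N-1}4\,\EE\big[\abs{R+2}-2\abs{R}+\abs{R-2}\big]=\frac{N-1}2\,\EE\max\{2-\abs{R},0\}\;,
\]
where $R$ is a sum of $N-2$ independent signs with mean $t$. So $b$ is convex, and $b''(0)\ge c\sqrt N$ for an absolute constant $c>0$. By Fatou's lemma,
\[
\liminf_{t\to0}\,t^{-2}\sum_j\Theta_t(-f_j)\ge c\sum_{j:\,\abs{W_j}\ge2}a_j\abs{W_j}^{1/2}\;.
\]
Lemma~\ref{lem:second} now gives necessity.

Conversely, for $\abs{A}\ge2$ let $u_A\isdef\abs{m_A}-\EE\abs{m_{A'}}$, where $A'$ is a uniformly random subset of $A$ of size $\lceil\abs{A}/2\rceil$. For fixed $x$, the sample mean $m_{A'}(x)$ has expectation $m_A(x)$ and variance at most $1/\abs{A'}$. Hence $\abs{A}\norm{u_A}\le(2\abs{A})^{1/2}$. Iterate to get a random chain $W=A_0\supset A_1\supset\dots\supset A_r$ ending in a singleton. Then $\abs{m_W}=1+\sum_{i<r}\EE\,u_{A_i}$. The sizes $\abs{A_i}$ decrease geometrically, so by~\eqref{eq:local} the cocycle $\psi_{\abs{m_W}}$ is generated by a shift-invariant interaction of norm $O(\abs{W}^{1/2})$. Summing over $j$ gives sufficiency.
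\end{proof}

\subsection{Proof of Theorem~\ref{thm:groups}}

If $\T$ is the diagonal, the only cocycle is zero. By Lemma~\ref{lem:switch}(a), it therefore suffices to prove the following.

\begin{theorem}[Non-representable cocycles]\label{thm:switch}
Every shift space with a switch, over any countably infinite group, has a cocycle that is not representable.
\end{theorem}

For an arbitrary switch the curve $(\mu_t)$ may be constant, so we first improve the switch. The counting step below resembles the arguments for indistinguishable asymptotic pairs in~\cite{BLS21}.

\begin{lemma}[A visible switch]\label{lem:visible}
The switch can be chosen so that $\lambda$ is ergodic and some local function $u\colon\Sigma^G\to\RR$ satisfies $\mu_t(u)=t$ for all $t$.
\end{lemma}

\begin{proof}
The events that $p^+$ occurs in $Y$ at $g$ all have the same positive probability, so with positive probability infinitely many of them hold. Thus $p^+$ occurs infinitely often in some $x$ in the support of $\lambda$. Choose $m$ with $2^m>(m\abs{B})^2$, and let $W$ be the set covered by $m$ disjoint occurrences. Put $E\isdef WW^{-1}=\{g:gW\cap W\ne\varnothing\}$, so that $\abs{E}<2^m$.

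Switching subsets of these occurrences gives $2^m$ configurations with distinct restrictions to $W$. One of them, say $y$, satisfies $y_W\ne(\sigma^gx)_W$ for all $g\in E$. For the indicator $u$ of $[y_W]$ we get
\[
\kappa\isdef\psi_u(x,y)=\sum_{g\in E}[u(\sigma^gy)-u(\sigma^gx)]\ge1\;.
\]
Take $x_{EW}$ and $y_{EW}$ as the new $p^+$ and $p^-$, and replace $\lambda$ by an ergodic component that charges the new $[p^+]$. This is again a switch, and $\psi_u$ has the value $\kappa$ on every replacement of $p^+$ by $p^-$. By~\eqref{eq:energy} and~\eqref{eq:local}, $\mu_t(u)-\mu_0(u)=-\kappa\gamma t/2$. An affine change of $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Take the switch and $u$ from Lemma~\ref{lem:visible}. The measure $\mu_0$ is ergodic, being a factor of the product of $\lambda$ with an i.i.d.\ field. In $L^2(\mu_0)$, the element of least norm in the closed convex hull of the translates of $u$ is invariant, so it is the constant $\mu_0(u)=0$. Hence there are finite convex combinations $v$ of translates of $u$ with $\mu_0(\abs{v})$ arbitrarily small. Each of them satisfies $\norm{v}\le\norm{u}$, $\Lip(\abs{v})\le\Lip(u)$ and $\mu_t(\abs{v})\ge\abs{t}$.

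Put $t_0\isdef1/2$. Given $f_1,\dots,f_{k-1}$ with bases $A_1,\dots,A_{k-1}$, choose $0<t_k\le t_{k-1}$ with
\[
2^{-k}/t_k\ge k+\sum_{j<k}2\abs{A_j}\norm{f_j}\;.
\]
Then choose a convex combination $v_k$ with $\mu_0(\abs{v_k})\le t_k/2$, and put $f_k\isdef2^{-k}\abs{v_k}$. The sequence $(f_k)$ is summable. For $j\ge k$ we have $\Theta_{t_k}(f_j)\ge2^{-j}(2t_k-t_j)\ge2^{-j}t_k$. Bounding the terms $j<k$ by Lemma~\ref{lem:second}, we find $\sum_j\Theta_{t_k}(f_j)\ge k\,t_k^2$. By the same lemma, $\sum_j\psi_{f_j}$ is not representable.
\end{proof}

\section{Counterexamples with a prescribed modulus of continuity}\label{sec:lower}

From now on $G=\ZZ^d$.

\begin{theorem}[Lower bound on the many-body tail]\label{thm:lower}
Let $\Omega\subseteq\Sigma^{\ZZ^d}$ be a shift space with a switch. There is an integer $C\ge1$ such that, for every modulus $\omega$, some cocycle $\psi$ with modulus $\omega$ has the following property. Every shift-invariant variation-summable interaction $\Phi$ with $\psi_\Phi=\psi$ satisfies
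\[
\tau_\Phi(n^d)\ge\omega(Cn)/C\qquad\text{for all }n\ge1\;.
\]
\end{theorem}

\subsection{Proof strategy}

At scale $n$ we operate the switches according to random codewords, one for each cube of side $n$. The resulting measure agrees with $\mu_0$ on all sets of at most $\delta n^d$ sites, wherever those sites lie. Only the tail of an interaction can therefore tell the two measures apart. On the other hand, the code is small, so the largest correlation with a codeword separates them by a constant. This observable has range $O(n)$ and bounded $\Lip$. We then add up such observables with weights dictated by $\omega$.

\subsection{The probabilistic argument}

\begin{lemma}[One scale]\label{lem:scale}
There are $C_0,\delta>0$ such that, for every sufficiently large $n$, there are a function $f_n\colon\Sigma^{\ZZ^d}\to[0,1]$ and a sign field $\xi$ for which, with $\nu_n\isdef\mu_\xi$:
\begin{enumerate}[label={\rm(\alph*)}]
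\item $f_n$ is local with base $Q_{3n}$, and $\Lip(f_n)\le C_0$;
\item $\nu_n$ and $\mu_0$ have the same marginal on every set of at most $\delta n^d$ sites;
\item $\mu_0(f_n)\le\gamma/4$ and $\nu_n(f_n)\ge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon\isdef\gamma^2/256$, and choose $\delta\in(0,1/2)$ whose binary entropy is less than $\varepsilon$. Let $N\isdef n^d$, $m\isdef\lfloor\varepsilon N\rfloor$ and $k\isdef\lfloor\delta N\rfloor$. After translating $B$ and taking $n$ large, we have $B\subseteq Q_n$, $k>\abs{B}$ and $\sum_{i\le k}\binom Ni<2^m$.

\emph{The code.} We use Varshamov's greedy construction and the standard link between dual distance and independence; see~\cite{MS77}. Choose vectors $v_i\in\FF_2^m$ for $i\in Q_n$ one after another, so that none is a sum of fewer than $k$ earlier ones (the empty sum included). The last inequality makes this possible, and any $k$ of the vectors are linearly independent. For a pattern $\eta\in\{-1,1\}^{Q_n}$, to be chosen below, put
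\[
c^a_i\isdef\eta_i(-1)^{a\cdot v_i}\qquad(a\in\FF_2^m,\ i\in Q_n)\;.
\]
If $a$ is uniformly random, any $k$ coordinates of $c^a$ are independent fair signs, whatever $\eta$ is.

\emph{The observable.} Let $u\isdef\mathbf 1_{[p^+]}-\mathbf 1_{[p^-]}$ and
\[
f_n(x)\isdef\frac1N\max_{t\in Q_n}\ \max_{a\in\FF_2^m}\ \abs[\Big]{\sum_{i\in Q_n}c^a_i\,u(\sigma^{t+i}x)}\;.
\]
This function has base $Q_{3n}$. Changing one symbol changes it by at most $2\abs{B}/N$, so (a) holds with $C_0\isdef2\cdot3^d\abs{B}$. For fixed $x$ and uniformly random $\eta$, Hoeffding's inequality~\cite{Hoe63} and the union bound give
\[
\PP\big(f_n(x)>\gamma/8\big)\le N2^m\cdot2\exp(-\gamma^2N/128)\le2N\exp(-\varepsilon N)\;.
\]
For large $n$ this is at most $\gamma/8$, and then $\EE f_n(x)\le\gamma/4$ for every $x$. Integrating over $x$, we can fix $\eta$ with $\mu_0(f_n)\le\gamma/4$.

\emph{The sign field.} Let $\mathbf t$ be uniform in $Q_n$ and let $a(z)$, for $z\in\ZZ^d$, be uniform in $\FF_2^m$, all independent of each other and of $(Y,U)$. Put $\xi_{\mathbf t+nz+i}\isdef c_i^{a(z)}$ for $i\in Q_n$. This field is stationary. Given $\mathbf t$, any $k$ of its coordinates are independent fair signs. With~\eqref{eq:locality}, this proves (b).

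Now condition on $(Y,U,\mathbf t)$ and consider a site $s$. If $s\in S$, then $u(\sigma^sX(\xi))=\xi_s$. If $s\notin S$, then $u(\sigma^sX(\xi))$ depends on at most $\abs{B}<k$ signs, and $\xi_s$ is not among them. The conditional expectation of $\xi_s\,u(\sigma^sX(\xi))$ is therefore $\mathbf 1_{\{s\in S\}}$. Taking $t=\mathbf t$ and $a=a(0)$ in the definition of $f_n$, we obtain
\[
\nu_n(f_n)\ge\frac1N\sum_{i\in Q_n}\EE\big[\xi_{\mathbf t+i}\,u(\sigma^{\mathbf t+i}X(\xi))\big]=\gamma\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix an integer $R$ such that $\delta R^d\ge3^d$ and Lemma~\ref{lem:scale} holds for all $n\ge R$. For $j\ge1$, let $a_j$ be the largest element of $\{0\}\cup\{2^r:r\in\ZZ\}$ that does not exceed $\omega(3R^j)$. Put $J\isdef\{j:a_j>a_{j+1}\}$. The numbers $a_j$ with $j\in J$ are distinct powers of two, so
\begin{equation}\label{eq:geometric}
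\sum_{j\in J,\ j\ge i}a_j\le2a_i\qquad\text{for every }i\ge1\;.
\end{equation}
Hence the functions $g_j\isdef a_jf_{R^j}/(4C_0)$, for $j\in J$, form a summable sequence. Define $\psi\isdef\sum_{j\in J}\psi_{g_j}$.

We first check the modulus. We have $\omega_{\psi_{g_j}}(n)\le2\Lip(g_j)\le a_j/2$ for all $n$, and $\omega_{\psi_{g_j}}(n)=0$ for $n\ge3R^j$. If $i\ge1$ is least with $3R^i>n$, then~\eqref{eq:geometric} gives $\omega_\psi(n)\le a_i\le\omega(n)$.

Now let $\Phi$ be shift-invariant and variation-summable with $\psi_\Phi=\psi$. Fix $i\in J$ and put $\nu\isdef\nu_{R^i}$. For $j<i$, the base of $g_j$ has at most $\delta R^{id}$ sites, so $\nu(g_j)=\mu_0(g_j)$. For $j>i$ we use only $\nu(g_j)\ge0$. By Lemma~\ref{lem:scale}(c) and~\eqref{eq:geometric},
\[
\sum_{j\in J}[\nu(g_j)-\mu_0(g_j)]\ge\frac1{4C_0}\Big(\gamma a_i-\frac\gamma4\cdot2a_i\Big)=\frac{\gamma a_i}{8C_0}\;.
\]
By~\eqref{eq:compare} and Lemma~\ref{lem:scale}(b), the left side equals
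\[
\sum_{A\ni0,\ \abs{A}>\delta R^{id}}\frac{\nu(\Phi_A)-\mu_0(\Phi_A)}{\abs{A}}\le2\tau_\Phi(R^{(i-1)d})\;.
\]
Thus $\tau_\Phi(R^{(i-1)d})\ge\gamma a_i/(16C_0)$ for $i\in J$. This extends to every $i\ge1$, because $\tau_\Phi$ is non-increasing and each non-zero $a_i$ equals $a_j$ for some $j\in J$ with $j\ge i$.

Finally, given $n\ge1$, take the least $i\ge1$ with $R^{i-1}\ge n$. Then $R^i\le R^2n$ and $a_i\ge\omega(3R^i)/2$, so
\[
\tau_\Phi(n^d)\ge\frac{\gamma}{32C_0}\,\omega(3R^2n)\;.
\]
Any integer $C\ge\max\{3R^2,32C_0/\gamma\}$ has the required property.\qed

\section{Optimal variation-summable representations}\label{sec:upper}

We now prove the matching upper bound. All we need from $\Omega$ is a local way to forget part of a configuration.

\begin{definition}[Local filling]
A \emph{local filling} of $\Omega\subseteq\Sigma^{\ZZ^d}$ is a family of maps $Z_\Lambda\colon\Omega\to\Omega$, indexed by all $\Lambda\subseteq\ZZ^d$, such that for some integers $\ell\ge0$ and $L\ge1$:
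\begin{enumerate}[label={(\roman*)}]
\item $Z_{\ZZ^d}$ is the identity;
\item $(Z_\Lambda x)_i$ is determined by $i$, the set $\Lambda\cap(i+F_\ell)$, and the restriction of $x$ to that set;
\item $Z_\Lambda\sigma^t=\sigma^tZ_{t+\Lambda}$ for all $t\in L\ZZ^d$.
\end{enumerate}
\end{definition}

On a full shift, one writes a fixed symbol outside $\Lambda$. The next lemma is proved in the appendix.

\begin{lemma}[Existence of local fillings]\label{lem:filling}
Single-site fillable SFTs and contractible shift spaces have local fillings.
\end{lemma}

\begin{theorem}[Upper bound on the many-body tail]\label{thm:upper}
Let $\Omega$ have a local filling. There is an integer $C\ge1$ such that every cocycle $\psi$ is generated by a shift-invariant variation-summable interaction $\Phi$ with $\tau_\Phi(1)<\infty$ and
\[
\tau_\Phi(Cn^d)\le C\,\omega_\psi(n)\qquad\text{for all }n\ge1\;.
\]
\end{theorem}

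Fix a local filling. By (ii) and (iii), $w\isdef Z_\varnothing x$ does not depend on $x$ and is fixed by $L\ZZ^d$. For a cocycle $\psi$ and $\Lambda\Subset\ZZ^d$, put
\[
\norm{\psi}\isdef\sup_{(x,y)\in\T_{F_\ell}}\abs{\psi(x,y)}\;,\qquad H_\Lambda(x)\isdef\psi(w,Z_\Lambda x)\;.
\]
The function $H_\Lambda$ has base $\Lambda$, and $H_{t+\Lambda}=H_\Lambda\circ\sigma^t$ for $t\in L\ZZ^d$.

\begin{lemma}[Linear growth]\label{lem:growth}
We have $\norm{H_\Lambda}\le\abs{\Lambda}\norm{\psi}$, and $\abs{\psi}\le2\abs{D}\norm{\psi}$ on $\T_D$. Moreover, $\omega_\psi$ is finite and tends to zero.
\end{lemma}

\begin{proof}
Adding a site $i$ to $\Lambda$ changes $Z_\Lambda x$ only inside $i+F_\ell$. This gives the first bound. If $(x,y)\in\T_D$, then $Z_{\ZZ^d\setminus D}\,x=Z_{\ZZ^d\setminus D}\,y$. Removing the sites of $D$ from $\ZZ^d$ one at a time and then restoring them therefore joins $x$ to $y$ by $2\abs{D}$ moves, each in some $\T_{i+F_\ell}$ with $i\in D$. This gives the second bound, and $\omega_\psi\le4\norm{\psi}$. If two pairs in $\T_D$ agree on $D+F_{n+\ell}$, their corresponding moves agree on $i+F_n$. So $\omega_\psi\to0$ by shift-invariance and uniform continuity on $\T_{F_\ell}$.
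\end{proof}

Sullivan's approximation averages $H_\Lambda$ over the translates of a cube. This leaves a boundary error of order $1/n$ even for a nearest-neighbour cocycle. We cancel that error by using boxes with signs. For $n\ge1$ and $k\in\ZZ$, give the integer interval $[kn,(k+2)n)$ the sign $+1$ and the interval $[kn,(k+1)n)$ the sign $-1$. A \emph{cell} is a product of $d$ such intervals, and its sign is the product of their signs.

\begin{lemma}[Inclusion--exclusion]\label{lem:cells}
Let $W$ be a box with at most $n$ sites on each side. At most $5^d$ cells meet $W$, and every function $h$ on the subsets of $W$ with $h(\varnothing)=0$ satisfies
\[
\sum_{\Lambda\text{ a cell}}\sgn(\Lambda)\,h(\Lambda\cap W)=h(W)\;.
\]
\end{lemma}

\begin{proof}
Let $d=1$. If $W$ lies in one short interval, then three cells meet it and the sum is $2h(W)-h(W)$. Otherwise two consecutive short intervals split $W$ into $W_1$ and $W_2$. Five cells meet it, and the sum is $h(W_1)+h(W)+h(W_2)-h(W_1)-h(W_2)$. For general $d$, apply this to one coordinate at a time.
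\end{proof}

\begin{proposition}[Approximation]\label{prop:approx}
There are integers $R,C_1\ge1$ such that, for every cocycle $\psi$ and every $m\ge1$, some local function $f$ with base $Q_{Rm}$ satisfies
\[
\norm{f}\le C_1\norm{\psi}\;,\qquad V_D(f)\le C_1\abs{D}^2\norm{\psi}\ \text{ for all }D\;,\qquad\norm{\psi-\psi_f}\le C_1\omega_\psi(m)\;.
\]
\end{proposition}

\begin{proof}
Put $R\isdef2L(6\ell+3)$ and $n\isdef Rm/2$. Define $f\isdef n^{-d}\sum_\Lambda\sgn(\Lambda)H_\Lambda$, where the sum runs over the $2^d$ cells with lowest corner $0$. This function has base $Q_{2n}$, and $\norm{f}\le3^d\norm{\psi}$ by Lemma~\ref{lem:growth}.

If $(x,y)\in\T_D$, then $H_\Lambda(y)-H_\Lambda(x)=\psi(Z_\Lambda x,Z_\Lambda y)$, and the latter pair lies in $\T_{D+F_\ell}$. Hence $\Var_D(f\circ\sigma^t)\le n^{-d}2^{d+1}\abs{D}\abs{F_\ell}\norm{\psi}$ for every $t$. At most $(2n)^d\abs{D}$ translates of $Q_{2n}$ meet $D$, so the second bound follows.

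For the third, note that $L$ divides $n$, so
\begin{equation}\label{eq:cellsum}
\psi_f(x,y)=\frac1{n^d}\sum_{t\in Q_n}\ \sum_{\Lambda\text{ a cell}}\sgn(\Lambda)\,\psi(Z_\Lambda\sigma^tx,Z_\Lambda\sigma^ty)\;.
\end{equation}
Take any site $i$ and any $(x,y)\in\T_{i+F_\ell}$. Put $h(\Lambda)\isdef\psi(Z_\Lambda x,Z_\Lambda y)$ for $\Lambda\subseteq\ZZ^d$, and let $W\isdef i+F_{m+3\ell}$. The side of $W$ is at most $n$, and $h(\Lambda)=0$ if $\Lambda$ misses $W$. The pairs that define $h(\Lambda)$ and $h(\Lambda\cap W)$ lie in $\T_{i+F_{2\ell}}$ and agree on $i+F_{m+2\ell}$. Therefore
\[
\abs{h(\Lambda)-h(\Lambda\cap W)}\le\abs{F_{2\ell}}\,\omega_\psi(m)\;.
\]
Apply this to the cells that meet $W$, and to $\Lambda=\ZZ^d$, for which $h(\Lambda)=\psi(x,y)$. Lemma~\ref{lem:cells} gives
\[
\abs[\Big]{\sum_{\Lambda\text{ a cell}}\sgn(\Lambda)h(\Lambda)-\psi(x,y)}\le(5^d+1)\abs{F_{2\ell}}\,\omega_\psi(m)\;.
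\]
Since $i$ was arbitrary and $\psi$ is shift-invariant, this estimate applies to each inner sum in~\eqref{eq:cellsum}. The third bound follows by averaging.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $j_0\in\ZZ$ with $\omega_\psi(1)\le2^{-j_0}$. For $j\ge j_0$, let $m_j$ be the least $m\ge1$ with $\omega_\psi(m)\le2^{-j}$. Let $f_j$ be given by Proposition~\ref{prop:approx} for $\psi$ and $m_j$. For $j>j_0$, the cocycle $\theta_j\isdef\psi_{f_j}-\psi_{f_{j-1}}$ satisfies
\[
\norm{\theta_j}\le3C_12^{-j}\qquad\text{and}\qquad\omega_{\theta_j}(Rm_j)=0\;.
\]
Apply the proposition again, to $\theta_j$ and $m=Rm_j$. The approximation is now exact, by Lemma~\ref{lem:growth}. We obtain $g_j$ with base $Q_{R^2m_j}$ such that
\[
\psi_{g_j}=\theta_j\;,\qquad\norm{g_j}\le3C_1^22^{-j}\;,\qquad V_D(g_j)\le3C_1^2\abs{D}^22^{-j}\;.
\]
Put $g_{j_0}\isdef f_{j_0}$, which has base $Q_R$. The sequence $(g_j)_{j\ge j_0}$ is summable, and $\Phi\isdef\sum_j\Phi^{g_j}$ generates $\lim_j\psi_{f_j}=\psi$. By~\eqref{eq:local}, $\tau_\Phi(1)<\infty$.

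If $n\ge1$ and $k>(R^2n)^d$, only the indices $j$ with $m_j>n$ contribute to $\tau_\Phi(k)$. These satisfy $j>j_0$ and $2^{-j}<\omega_\psi(n)$. Hence $\tau_\Phi(k)\le6C_1^2\,\omega_\psi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\tau_\Phi$ and $\omega$ are non-increasing. So for a fixed integer $C\ge1$, condition~\eqref{eq:threshold} is equivalent to $\sum_nn^{d-1}\omega(Cn)<\infty$. Likewise, by~\eqref{eq:tail}, a shift-invariant interaction with $\tau_\Phi(1)<\infty$ is norm-summable if and only if $\sum_nn^{d-1}\tau_\Phi(Cn^d)<\infty$. Sufficiency now follows from Lemma~\ref{lem:filling} and Theorem~\ref{thm:upper}. Necessity follows from Lemma~\ref{lem:switch}(b) and Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}[Other weights]
By Theorem~\ref{thm:upper}, one can always achieve $\sum_{A\ni0}\norm{\Phi_A}/\abs{A}<\infty$ with a shift-invariant variation-summable interaction. On the spaces of Theorem~\ref{thm:main}, no positive, non-decreasing, unbounded factor $\beta(\abs{A})$ can be inserted in this sum for all cocycles. Indeed, convergence would give $\tau_\Phi(n^d)=O(1/\beta(n^d))$, which contradicts Theorem~\ref{thm:lower} when $\omega$ decays slowly enough.
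\end{remark}

\section{A criterion for norm-summable representations}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. Let $\Omega=\Sigma^{\ZZ^d}$, fix a symbol $\diamond$, and let $Z_\Lambda$ write $\diamond$ outside $\Lambda$. Then $w$ is constant, and we keep the notation $H_\Lambda$. The \emph{support} of $x$ is the set $\{i:x_i\ne\diamond\}$. Let $\Omega_0$ be the countable set of configurations with finite support.

Order $\ZZ^d$ lexicographically, and let $\varphi(x)\isdef\psi(Z_{\{i<0\}}x,Z_{\{i\le0\}}x)$ be the usual telescoping potential (see, e.g., \cite{MV25}). It is continuous and vanishes when $x_0=\diamond$. The cocycle equation gives
\begin{equation}\label{eq:telescope}
H_\Lambda(x)=\sum_{s\in\Lambda}\varphi(\sigma^sZ_\Lambda x)\;.
\end{equation}
By uniform continuity, the \emph{mean energy} $\mathcal E_\psi(\mu)\isdef\lim_nn^{-d}\mu(H_{Q_n})$ of an invariant probability measure exists and equals $\mu(\varphi)$.

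The main step is a closure property of representable cocycles. The shapes in a bounded sequence of interactions may grow or break into distant pieces. We allow infinite shapes in the limit and then show that they contribute nothing.

\begin{lemma}[Closure]\label{lem:closure}
Let $\psi$ be a cocycle, and let $\Phi^{(n)}$ be shift-invariant interactions with $\normNS{\Phi^{(n)}}\le C$. Suppose that $\psi_{\Phi^{(n)}}(w,x)\to\psi(w,x)$ for every $x\in\Omega_0$. Then $\psi=\psi_\Phi$ for a shift-invariant $\Phi$ with $\normNS{\Phi}\le C$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of pairs $(A,h)$, where $A\subseteq\ZZ^d$ is non-empty and possibly infinite, and $h\colon\Omega_0\to[-1,1]$ satisfies $h(x)=h(y)$ whenever $x_A=y_A$. Give it the topology of pointwise convergence of $\mathbf 1_A$ and $h$. The condition on $h$ is closed, because two elements of $\Omega_0$ differ at finitely many sites. Hence the sets $\mathcal X_i\isdef\{(A,h):i\in A\}$ are compact, open and metrizable, and they cover $\mathcal X$.

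Let $M_n$ put mass $\norm{\Phi^{(n)}_A}$ at $(A,\Phi^{(n)}_A/\norm{\Phi^{(n)}_A})$ for each $A$ with $\Phi^{(n)}_A\ne0$. This measure is invariant under the translations $(A,h)\mapsto(t+A,h\circ\sigma^t)$, and $M_n(\mathcal X_i)\le C$. A subsequence converges vaguely to an invariant measure $M$ with $M(\mathcal X_0)\le C$. For $x\in\Omega_0$, the function $(A,h)\mapsto h(x)-h(w)$ is continuous with compact support. Therefore
\[
\psi(w,x)=\int[h(x)-h(w)]\,dM(A,h)\;.
\]
For finite $A$, put $\Phi_A(x)\isdef\int_{\{A'=A\}}h(Z_Ax)\,dM(A',h)$. This is a shift-invariant interaction with $\normNS{\Phi}\le C$. It remains to show that the cocycle $\theta\isdef\psi-\psi_\Phi$ vanishes.

Let $M_\infty$ be the restriction of $M$ to the pairs with $A$ infinite. For every $x$ supported in $Q_n$, invariance gives
\begin{equation}\label{eq:sublinear}
\abs{\theta(w,x)}\le2M_\infty\{A\cap Q_n\ne\varnothing\}=2\int_{\mathcal X_0}\sum_{i\in Q_n}\frac1{\abs{A\cap(Q_n-i)}}\,dM_\infty=o(n^d)\;.
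\end{equation}
The last step is dominated convergence: the sum is at most $n^d$, and it is $o(n^d)$ for each infinite $A\ni0$.

Suppose $\theta\ne0$. Then $\theta(x,y)>0$ for some $(x,y)\in\T_{\{0\}}$. By continuity, there are $r$ and $\varepsilon>0$ such that $\theta\ge\varepsilon$ on all pairs in $\T_{\{0\}}$ that agree with $(x,y)$ on $F_r$. Place $\lfloor n/(2r+1)\rfloor^d$ disjoint copies of $x_{F_r}$ in $Q_n$, with $\diamond$ elsewhere, and change their centres to $y_0$ one at a time. The initial and final configurations $x',y'$ are supported in $Q_n$, and $\theta(x',y')\ge\varepsilon\lfloor n/(2r+1)\rfloor^d$. This contradicts~\eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (a) implies (b). Under (b), $H_\Lambda$ differs by a constant from $\sum_{A\cap\Lambda\ne\varnothing}\Phi_A\circ Z_\Lambda$, and the term indexed by $A$ has base $A\cap\Lambda$. Hence
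\[
\abs{\mu(H_\Lambda)-\nu(H_\Lambda)}\le\rho(\mu,\nu)\sum_A\abs{A\cap\Lambda}\norm{\Phi_A}\le C\abs{\Lambda}\rho(\mu,\nu)\;,
\]
which gives (c).

Assume (c), and fix $\Lambda\isdef Q_n$. For a signed measure $\kappa$ on $\Sigma^\Lambda$, put $\rho_\Lambda(\kappa)\isdef\max_{\varnothing\ne A\subseteq\Lambda}\norm{\kappa_A}_1/\abs{A}$. Given a probability measure $P$ on $\Sigma^\Lambda$ and $m>n$, fill the cubes $mz+\Lambda$, for $z\in\ZZ^d$, with independent samples from $P$, and write $\diamond$ elsewhere. Translate the result by a uniformly random element of $Q_m$, and call its law $\mu^{P,m}$. This measure is invariant. By~\eqref{eq:telescope} and continuity of $\varphi$,
\[
m^d\,\mathcal E_\psi(\mu^{P,m})\to P(H_\Lambda)\qquad\text{as }m\to\infty\;.
\]
The $\ell^1$ distance between product measures is at most the sum of the distances between their factors, and each site is covered by a cube with probability $\abs{\Lambda}/m^d$. Conditioning on the translation therefore gives
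\[
\rho(\mu^{P,m},\mu^{P',m})\le\abs{\Lambda}\,m^{-d}\rho_\Lambda(P-P')\;.
\]
Letting $m\to\infty$ in (c), we get $\abs{\kappa(H_\Lambda)}\le C\abs{\Lambda}\rho_\Lambda(\kappa)$ for $\kappa=P-P'$. By scaling, this holds for every $\kappa$ of total mass zero.

Embed these measures in $\bigoplus_{\varnothing\ne A\subseteq\Lambda}\RR^{\Sigma^A}$ through their marginals, and give the direct sum the norm $\max_A\norm{\cdot}_1/\abs{A}$. By the Hahn--Banach theorem, there are functions $h_A$ with base $A$ such that
\[
H_\Lambda-\sum_Ah_A\ \text{ is constant}\qquad\text{and}\qquad\sum_A\abs{A}\norm{h_A}\le C\abs{\Lambda}\;.
\]
By~\eqref{eq:local}, the interaction $\Phi^{(n)}\isdef n^{-d}\sum_A\Phi^{h_A}$ has $\normNS{\Phi^{(n)}}\le C$. For $x\in\Omega_0$,
\[
\psi_{\Phi^{(n)}}(w,x)=n^{-d}\sum_{t\in\ZZ^d}\psi(w,Z_{t+Q_n}x)\;.
\]
Fix $x\ne w$. Then $n^d-o(n^d)$ of the cubes $t+Q_n$ contain its support, and each contributes $\psi(w,x)$. Only $o(n^d)$ others meet the support, and their contributions are bounded. So $\psi_{\Phi^{(n)}}(w,x)\to\psi(w,x)$, and Lemma~\ref{lem:closure} gives (a).
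\end{proof}

In particular, for every counterexample on a full $\ZZ^d$-shift, the non-invariant interactions supplied by Kozlov's theorem must have $\sup_i\sum_{A\ni i}\norm{\Phi_A}=\infty$.

\begin{thebibliography}{9}

\bibitem{BGMMT}
S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch, and S.~Taati.
Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited.
\emph{Communications in Mathematical Physics}, 382:1111--1164, 2021. arXiv:2001.03880.

\bibitem{BLS21}
S.~Barbieri, S.~Labb\'e, and \v{S}.~Starosta.
A characterization of Sturmian sequences by indistinguishable asymptotic pairs.
\emph{European Journal of Combinatorics}, 95, 2021. arXiv:2011.08112.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{Kik51}
R.~Kikuchi.
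A theory of cooperative phenomena.
\emph{Physical Review}, 81:988--1003, 1951.

\bibitem{Koz74}
O.~K. Kozlov.
Gibbs description of a system of random variables.
\emph{Problems of Information Transmission}, 10(3):258--265, 1974.

\bibitem{MS77}
F.~J. MacWilliams and N.~J.~A. Sloane.
\emph{The Theory of Error-Correcting Codes}.
North-Holland, 1977.

\bibitem{MV25}
M.~Makhmudov and E.~Verbitskiy.
Gibbs properties of equilibrium states.
arXiv:2503.15263, 2025.

\bibitem{PS24}
L.~Poirier and V.~Salo.
Contractible subshifts.
arXiv:2401.16774, 2024.

\bibitem{Sul73}
W.~G. Sullivan.
Potentials for almost Markovian random fields.
\emph{Communications in Mathematical Physics}, 33:61--74, 1973.

\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
(a) Let $D$ be the set where $x$ and $y$ differ, and let $B\supseteq D$ be given by the TMP. Take $p^+\isdef x_B$, $p^-\isdef y_B$, and an invariant measure whose support contains $x$.

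(b) By the variational principle, $\Omega$ carries an invariant measure $\lambda$ with positive entropy. For some $c>0$, at least $\exp(cn^d)$ patterns of shape $Q_n$ then have positive measure. Fix a thickness larger than the diameter of every forbidden pattern. The inner boundary layer of $Q_n$ with this thickness carries only $\exp(O(n^{d-1}))$ patterns. So for large $n$, two distinct patterns of positive measure agree on the layer, and they form a switch.

If $\Omega$ has more than one configuration, at least two symbols occur in it. Under single-site fillability, or under strong irreducibility, these can be placed freely on a sufficiently sparse sublattice. Hence the entropy is positive in the two cases named.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filling}]
Let $\Omega$ be single-site fillable. We use a periodic version of the greedy procedure of~\cite[Section~5]{BGMMT}. Let $r$ bound the $\ell^\infty$-diameters of the forbidden patterns, and put $L\isdef r+1$. Start from $x_\Lambda$ and go through the cosets of $L\ZZ^d$ in a fixed order. Give each empty site of the current coset the least symbol, in a fixed order on $\Sigma$, that forms no forbidden pattern with the sites filled earlier. Such a symbol exists by single-site fillability, applied within distance $r$ of the site. No forbidden pattern covers two sites of one coset, so the final configuration $Z_\Lambda x$ lies in $\Omega$. Properties (i)--(iii) hold with $\ell\isdef rL^d$.

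Now let $\Omega$ be contractible. The map $\pi$ is given by a local rule on some $F_r$. Choose $w\in\Omega$ with finite orbit, and $L$ such that $L\ZZ^d$ fixes $w$. Put
\[
\Lambda^\circ\isdef\{j:j+F_{2r}\subseteq\Lambda\}\;,\qquad Z_\Lambda x\isdef\pi(\mathbf 1_{\Lambda^\circ},w,x)\;.
\]
If $i+F_r$ misses $\Lambda^\circ$, then $(Z_\Lambda x)_i=w_i$. Otherwise $i+F_r\subseteq\Lambda$. Thus (ii) holds with $\ell\isdef3r$, and (i) and (iii) are immediate.
\end{proof}

\end{document}
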